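\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}

\title{A Short Analysis of Local Search for Variants of $k$-means Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clustering by the sum of squared distances is hard to do exactly, even in the plane. Bandyapadhyay and Varadarajan showed that in every fixed dimension $d$, local search with swaps of size $O(1/\eps^d)$ is a PTAS when each center has a price $f$ and the number of centers is unrestricted. They also obtained a bi-criteria scheme for $k$-means, with swaps of size $O(1/\eps^{2d})$.

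We give short, self-contained proofs of both theorems. Earlier analyses divide a local and a global optimum into many small parts and add up one inequality per part. For the first theorem, we instead take a good solution that is as close as possible to the local optimum, and cut once. The same exchange inequality yields the second theorem, and lowers its swap size to $O(1/\eps^d)$.
\end{abstract}

\noindent\textbf{Keywords:} $k$-means, facility location, local search, geometric separators.

\section{Introduction}\label{sec:intro}

In center-based \emph{clustering} one summarizes a data set by a few points that lie close to it. Let $C$ be a set of $n$ points in $\R^d$, called \emph{clients}. A \emph{solution} is a finite nonempty set $F\subset\R^d$ of \emph{centers} or \emph{facilities}, and its connection cost is
\[
 g(F)=\sum_{p\in C}\dist(p,F)^2,\qquad\text{where }\dist(p,F)=\min_{q\in F}\|p-q\|.
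\]
The \emph{$k$-means} problem is to minimize $g(F)$ subject to $|F|\le k$. It is NP-hard for $d=2$ \cite{MNV}, and for many years the best polynomial-time ratio was $9+\eps$ \cite{Kanungo}. To separate the difficulty of squared distances from that of the bound on $|F|$, Bandyapadhyay and Varadarajan \cite{BV} studied the following problem.

\medskip\noindent\textbf{Sum of Squares Facility Location (SOS-FL).} The input is $C$ and a price $f>0$. The task is to minimize $\cost(F)=f|F|+g(F)$ over all solutions $F$.

\medskip
Their main theorem is that local search is a PTAS for SOS-FL in fixed dimension. They also showed that it approximates $k$-means within $1+O(\eps)$ using $(1+O(\eps))k$ centers. Soon afterwards Cohen-Addad, Klein and Mathieu \cite{CKM} and Friggstad, Rezapour and Salavatipour \cite{FRS} removed the extra centers. Near-linear time schemes based on hierarchical decompositions and dynamic programming followed \cite{CFS,CKSS}. We do not reprove these stronger results. Our aim is a simpler proof of the two theorems of \cite{BV}.

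\medskip\noindent\textbf{Local Search.} Separators entered the analysis of local search schemes through the work of Chan and Har-Peled \cite{CH} and of Mustafa and Ray \cite{MR}. Cohen-Addad and Mathieu \cite{CM} applied this approach to facility location and $k$-median. The analyses for clustering share a plan. One divides the union of a local and a global optimum into many parts of bounded size, builds a test swap for each part, reassigns the clients in each swap, and sums the resulting inequalities. In \cite{BV} the parts come from repeated use of the Voronoi separator of Bhattiprolu and Har-Peled \cite{BH}. The separator points are fed back into later rounds, and an induction follows each client through the rounds. For $k$-means, a further procedure regroups the parts to balance the swaps. The parts come from an $r$-division in \cite{CKM}, and from filtering and a random partition in \cite{FRS}.

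\subsection{Our Results and Techniques}

We prove the SOS-FL theorem for the algorithm of \cite{BV}, with the same swap size $O(1/\eps^d)$ (Theorem~\ref{th:fl}). We prove the bi-criteria theorem with swap size $O(1/\eps^d)$ in place of $O(1/\eps^{2d})$ (Theorem~\ref{th:km}). Neither proof uses a division into small parts, a reassignment scheme, or a sum over test swaps.

The key step is an exchange inequality. Cut the symmetric difference of two solutions $L$ and $F$ along a separator, and form the two hybrids that follow $L$ on one side and $F$ on the other. Once both hybrids contain the separator, their total connection cost is at most $g(L)+g(F)$. Now let $L$ be locally optimal and let one side be small. One hybrid is a neighbor of $L$, so it is not much cheaper than $L$. Hence \emph{the other hybrid is not much more expensive than $F$, and it is closer to $L$}. A closest good solution must therefore be a neighbor of $L$, and this proves the SOS-FL theorem. For $k$-means we cut the symmetric difference into equal halves and keep the better hybrid. It acts as a midpoint of $L$ and $F$, so we can argue as one does for a convex function.

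Several ingredients are known. The separator theorem is due to Bhattiprolu and Har-Peled \cite{BH}. We include a proof, which follows their smallest-ball argument (see also \cite{HP}) but uses cubes and a grid. The observation that this separator serves a client within the larger of its two distances is from \cite{BV}. Lemma~\ref{lem:order} is the usual way to bound pathwidth by separators \cite{Bod}. We combine it with two-color necklace bisection \cite{GW}, as is done in graph layout \cite{BL}. Color-balanced divisions were used to analyze local search in \cite{CDRS}, and midpoint inequalities are a standard theme of discrete convexity \cite{Murota}. What we add is the use of both hybrids together, with the extremal and halving arguments that this permits. Section~\ref{sec:fl} treats SOS-FL and Section~\ref{sec:km} treats $k$-means.

\section{PTAS for Sum of Squares Facility Location}\label{sec:fl}

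Throughout, $d$ is fixed, $\theta=1-1/d$, and constants depend only on $d$. Balls and cubes are closed, and $\sd$ denotes symmetric difference. We fix $0<\eps\le 1/4$. We assume $n\ge 1/\eps$, since otherwise either problem is solved exactly by trying all partitions of $C$ and taking centroids.

\subsection{The Local Search Algorithm}\label{sec:alg}

Let $s=c/\eps^d$ for a sufficiently large constant $c$. Two solutions are \emph{neighbors} if their symmetric difference has at most $s$ points. Algorithm~\ref{alg:fl} is the algorithm of \cite{BV}.

\begin{algorithm}[ht]
\caption{Local search for SOS-FL}\label{alg:fl}
\begin{algorithmic}[1]
\STATE $F\leftarrow C$
\WHILE{$F$ has a neighbor $F'$ with $\cost(F')<(1-1/n)\cost(F)$}
  \STATE $F\leftarrow F'$
\ENDWHILE
\RETURN $F$
\end{algorithmic}
\end{algorithm}

The cost starts at $nf$ and never falls below $f$. So $|F|\le n$ at all times, and there are $O(n\log n)$ iterations.

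A cheapest neighbor can be found in polynomial time by the method of Inaba, Katoh and Imai \cite{IKI}, which we recall. Try every set $R\subseteq F$ of points to remove and every number $j\le s-|R|$ of new points $q_1,\dots,q_j$. Whether a client $p$ is served by $F\setminus R$ or by some $q_i$ is decided by comparing the numbers $\dist(p,F\setminus R)^2$ and $\|p-q_i\|^2$, $1\le i\le j$. Each comparison is affine in the $j(d+1)$ quantities $(q_i,\|q_i\|^2)_{i\le j}$. The faces of a hyperplane arrangement in fixed dimension can be listed in polynomial time \cite{EOS}. We thus obtain a polynomial list of assignments of the clients that includes an optimal one. For each assignment, put $q_i$ at the centroid of its clients, or discard it if it has none. Keep the cheapest solution found. Every point used is a centroid of clients, so bit lengths remain polynomial.

\subsection{Analysis of the Local Search Algorithm}

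We prove the separator theorem and the exchange inequality, and then apply each of them once.

\subsubsection{Separator Theorem}

A set $Z$ \emph{separates} $Y$ from $Y'$ if every ball that meets both $Y$ and $Y'$ also meets $Z$. We allow $Z$ to overlap $Y$ and $Y'$.

\begin{theorem}[cf.\ \cite{BH}]\label{th:sep}
There is a constant $b\ge1$ with the following property. For every finite $X\subset\R^d$ and every integer $1\le\mu\le|X|$, some $Y\subseteq X$ with $\mu\le|Y|\le3^d\mu$ is separated from $X\setminus Y$ by a set $Z$ of at most $b\mu^\theta$ points.
\end{theorem}

\begin{proof}
If $\mu=1$, let $Y=Z$ consist of one point of $X$. Otherwise put $t=\lceil\mu^{1/d}\rceil$ and $Q_r=[-r,r]^d$. Translate and scale so that $Q_{2t}$ is a smallest axis-parallel cube containing at least $\mu$ points of $X$. Since $Q_{4t}$ is a union of $3^d$ cubes smaller than $Q_{2t}$, it contains fewer than $3^d\mu$ points of $X$. So one of the $t$ disjoint shells
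\[
 W=Q_{r+2}\setminus Q_r,\qquad r=2t,\,2t+2,\,\dots,\,4t-2,
\]
contains at most $3^d\mu/t\le3^d\mu^\theta$ of them. Fix this $r$ and let $Y=X\cap Q_r$. Let $Z$ consist of $X\cap W$ and the points of the grid $d^{-1/2}\mathbb{Z}^d$ in the closure $\overline W$. The set $\overline W$ is covered by $2d$ boxes with one side $2$ and the other sides at most $8t$. Hence it contains $O(t^{d-1})=O(\mu^\theta)$ grid points.

Let a ball $B$ contain $x\in Y$ and $y\in X\setminus Y$. If $y\in W$, then $y\in Z$. Otherwise $\|x\|_\infty\le r$ and $\|y\|_\infty>r+2$. Then $B$ has diameter more than $2$ and contains a point $z$ with $\|z\|_\infty=r+1$. Shrink $B$ towards $z$ until its diameter is $1$. The new ball lies in $B\cap\overline W$. It contains an axis-parallel cube of side $d^{-1/2}$, and hence a grid point, which belongs to $Z$.
\end{proof}

\subsubsection{The Exchange Inequality}

\begin{lemma}\label{lem:ex}
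Let $L$ and $F$ be solutions, let $L\sd F$ be partitioned into $Y$ and $Y'$, and let a finite set $Z$ separate $Y$ from $Y'$. Then the hybrids
\[
 S=(L\sd Y)\cup Z\qquad\text{and}\qquad T=(L\sd Y')\cup Z
\]
are solutions, and
\[
 |S|+|T|\le|L|+|F|+2|Z|,\qquad g(S)+g(T)\le g(L)+g(F).
\]
\end{lemma}

\begin{proof}
A point of $L\cap F$ lies in both $L\sd Y$ and $L\sd Y'$, and a point of $L\sd F$ lies in exactly one of them. This gives the first inequality, and it shows that $S\cup T\supseteq L\cup F$.

We claim that a ball containing some $x\in L$ and some $y\in F$ meets both $S$ and $T$. This is clear if $x$ or $y$ is in $L\cap F$. If $x,y\in Y$, then $y\in S$ and $x\in T$. If $x,y\in Y'$, then $x\in S$ and $y\in T$. In the remaining case the ball meets both $Y$ and $Y'$, so it meets $Z\subseteq S\cap T$.

In particular $S$ and $T$ are nonempty. For every client $p$, the inclusion and the claim give, respectively,
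\begin{align*}
 \min\{\dist(p,S),\dist(p,T)\}&\le\min\{\dist(p,L),\dist(p,F)\},\\
 \max\{\dist(p,S),\dist(p,T)\}&\le\max\{\dist(p,L),\dist(p,F)\}.
\end{align*}
Square these inequalities, add them, and sum over $p$.
\end{proof}

Note that $S\sd L\subseteq Y\cup Z$ and $T\sd L\subseteq Y'\cup Z$.

\subsubsection{Approximation Bound}

\begin{lemma}\label{lem:fl}
Let $L$ be the output of Algorithm~\ref{alg:fl} and let $O$ be an optimal solution. Then $\cost(L)\le(1+6\eps)\cost(O)$.
\end{lemma}

\begin{proof}
Put $\mu=\lceil(4b/\eps)^d\rceil$, so that $1\le b\mu^\theta\le\eps\mu/4$. Take $c$ large enough that $s\ge(3^d+1)\mu$. Define
\[
 \Phi(F)=\cost(F)+\eps f\,|F\sd L|.
\]
Among the solutions $F$ with $\Phi(F)\le\Phi(O)$, choose one with $|F\sd L|$ smallest.

Suppose that $|F\sd L|\ge\mu$. Apply Theorem~\ref{th:sep} to $F\sd L$ to obtain $Y$ and $Z$, and let $S$ and $T$ be the hybrids of Lemma~\ref{lem:ex}. As $|Y|+|Z|\le s$, the solution $S$ is a neighbor of $L$. Since $\cost(L)\le nf$, the stopping rule gives $\cost(S)\ge\cost(L)-f$. Lemma~\ref{lem:ex} gives $\cost(S)+\cost(T)\le\cost(L)+\cost(F)+2f|Z|$. Therefore
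\[
 \cost(T)\le\cost(F)+(2|Z|+1)f\le\cost(F)+\tfrac34\eps f\mu,
\]
while
\[
 |T\sd L|\le|F\sd L|-|Y|+|Z|\le|F\sd L|-\tfrac34\mu .
\]
So $\Phi(T)\le\Phi(F)$ and $T$ is closer to $L$, contrary to the choice of $F$.

Hence $|F\sd L|<\mu$, and $F$ itself is a neighbor of $L$. Using $1/n\le\eps$ and $f|O\sd L|\le\cost(O)+\cost(L)$, we get
\[
 (1-\eps)\cost(L)\le\cost(F)\le\Phi(O)\le(1+\eps)\cost(O)+\eps\cost(L).
\]
Finally, $(1+\eps)/(1-2\eps)\le1+6\eps$ for $\eps\le1/4$.
\end{proof}

Together with the running time bound of Section~\ref{sec:alg}, this proves the main theorem.

\begin{theorem}\label{th:fl}
For every fixed $d$, local search with swaps of size $O(1/\eps^d)$ is a PTAS for SOS-FL in $\R^d$.
\end{theorem}

\section{Bi-criteria Approximation Scheme for $k$-means}\label{sec:km}

We now minimize $g$ using at most $m=\lfloor(1+\eps)k\rfloor$ centers. We assume $m<n$, since otherwise $C$ is a solution of cost zero.

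\subsection{The Local Search Algorithm}

Neighbors are defined as before, with $s=c/\eps^d$ for a sufficiently large constant $c$.

\begin{algorithm}[ht]
\caption{Local search for $k$-means}\label{alg:km}
\begin{algorithmic}[1]
\STATE $F\leftarrow$ any set of $m$ clients
\WHILE{$F$ has a neighbor $F'$ with $|F'|\le m$ and $g(F')<(1-1/n)g(F)$}
  \STATE $F\leftarrow F'$
\ENDWHILE
\RETURN $F$
\end{algorithmic}
\end{algorithm}

An iteration is carried out as in Section~\ref{sec:alg}, with the added condition $|F|-|R|+j\le m$. To count iterations, scale the rational input to have integer coordinates, and let $D$ be its diameter. Initially $g(F)\le nD^2$. Some center always serves two distinct clients, so $g(F)\ge1/2$. There are thus $O(n\log(nD))$ iterations, which is polynomial in the input size.

\subsection{Analysis of the Local Search Algorithm}

A hybrid may now be infeasible because it has too many centers. We avoid this by cutting evenly. The next lemma is proved in Section~\ref{sec:mid}.

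\begin{lemma}\label{lem:mid}
There is a constant $a\ge1$ such that for all solutions $L$ and $F$, with $N=|F\sd L|$, some solution $H$ satisfies
\[
 |H\sd L|\le\frac N2+aN^\theta,\qquad
 |H|\le\frac{|F|+|L|}2+aN^\theta,\qquad
 g(H)\le\frac{g(F)+g(L)}2 .
\]
\end{lemma}

We call $H$ a \emph{midpoint} of $F$ and $L$. Taking midpoints repeatedly moves an optimal solution into the neighborhood of $L$.

\begin{lemma}\label{lem:km}
Let $L$ be any solution with $|L|\le m$ at which Algorithm~\ref{alg:km} would stop, and let $O$ be an optimal $k$-means solution. Then $g(L)\le(1+2\eps)g(O)$.
\end{lemma}

\begin{proof}
Put $\alpha=4a/(2^{1/d}-1)$ and $M=(6\alpha/\eps)^d$, and take $c$ large enough that $s\ge4M$. It suffices to show that $(1-\eps)g(L)\le g(O)$. We have $|O\sd L|\le3k$. If $3k<M$, then $O$ is a feasible neighbor of $L$ and we are done. So let $3k\ge M$. Then $\eps k\ge1$, and hence $m-k=\lfloor\eps k\rfloor\ge\eps k/2$.

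Let $F_0=O$, and let $F_{j+1}$ be a midpoint of $F_j$ and $L$. Put $N_j=3k/2^j$, and let $J$ be the last index with $N_J\ge M$. For $j\le J$ the error term $E_j=\alpha N_j^\theta$ is at most $\eps N_j/6$. We claim that for $j\le J$,
\begin{equation}\label{eq:inv}
 |F_j\sd L|\le N_j+E_j\qquad\text{and}\qquad |F_j|\le m-\eps N_j/6+E_j .
\end{equation}
Both bounds hold for $j=0$. If they hold for some $j<J$, then $|F_j\sd L|\le2N_j$. By Lemma~\ref{lem:mid} and $|L|\le m$, they then hold for $j+1$ with the error term
\[
 E_j/2+a(2N_j)^\theta\le(\alpha/2+2a)N_j^\theta=\alpha2^{-\theta}N_j^\theta=E_{j+1}.
\]
This proves \eqref{eq:inv}. In particular $|F_J|\le m$ and $|F_J\sd L|\le2N_J<4M$, so $F_J$ is a feasible neighbor of $L$. The stopping rule and the last inequality of Lemma~\ref{lem:mid} give
\[
 (1-1/n)\,g(L)\le g(F_J)\le g(L)-2^{-J}\bigl(g(L)-g(O)\bigr).
\]
Since $2^J\le3k/M\le\eps n$, it follows that $g(L)-g(O)\le\eps g(L)$.
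\end{proof}

\begin{theorem}\label{th:km}
For fixed $d$ and $\eps$, local search with swaps of size $O(1/\eps^d)$ finds in polynomial time at most $(1+\eps)k$ centers whose cost is at most $1+2\eps$ times the optimal $k$-means cost.
\end{theorem}

Lemma~\ref{lem:km} uses only the stopping rule. With $5\eps$ in place of $\eps$, it therefore also covers the $k$-means algorithm of \cite{BV}, which starts from a different solution, keeps $(1+5\eps)k$ centers and allows larger swaps.

\subsubsection{Proof of Lemma~\ref{lem:mid}}\label{sec:mid}

We first arrange the points in a row that can be cut cheaply at any position.

\begin{lemma}\label{lem:order}
There is a constant $b'$ such that every set $X$ of $N\ge1$ points has an ordering in which each prefix is separated from the remaining points by a set of at most $b'N^\theta$ points.
\end{lemma}

\begin{proof}
For $d=1$, order $X$ from left to right and use the last point of the prefix. For $d\ge2$, put $\rho=1-4^{-d}/2$ and $b'=\max\{4^d,\,b/(1-\rho^\theta)\}$, and use induction on $N$. If $N<4^d$, then $X$ itself is a small enough separator. Otherwise apply Theorem~\ref{th:sep} with $\mu=\lfloor N/4^d\rfloor$. Both $Y$ and $X\setminus Y$ have at most $\rho N$ points. Order each by induction, and list $Y$ first. A prefix ends in one of these two blocks. It is separated from the rest of $X$ by $Z$ together with one separator for that block. These have at most $bN^\theta+b'(\rho N)^\theta\le b'N^\theta$ points in total.
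\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mid}]
If $F=L$, take $H=L$. Otherwise order $X=F\sd L$ as $x_1,\dots,x_N$ by Lemma~\ref{lem:order}. For $Y\subseteq X$ put $w(Y)=|Y\cap F|-|Y\cap L|$. Then $|L\sd Y|=|L|+w(Y)$ and $w(X)=|F|-|L|$.

Let $h=\lfloor N/2\rfloor$, and consider the windows $Y_i=\{x_{i+1},\dots,x_{i+h}\}$ for $0\le i\le h$. The windows $Y_0$ and $Y_h$ are disjoint and miss at most one point of $X$. So the average of $w(Y_0)$ and $w(Y_h)$ is within $1/2$ of $w(X)/2$. Each shift of the window changes $w$ by at most $2$. Hence some window $Y$ has $|w(Y)-w(X)/2|\le3/2$, and the same bound holds for $Y'=X\setminus Y$.

The window $Y$ is the difference of two prefixes. The union $Z$ of their separators separates $Y$ from $Y'$, and $|Z|\le2b'N^\theta$. Each of the two hybrids of Lemma~\ref{lem:ex} differs from $L$ in at most $(N+1)/2+|Z|$ points and has at most $(|F|+|L|)/2+3/2+|Z|$ points. Let $H$ be the hybrid with the smaller value of $g$, and take $a=2b'+2$.
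\end{proof}

\end{document}
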